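\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mcA}{\mathcal A}
\newcommand{\mcB}{\mathcal B}
\newcommand{\hG}{\widehat G}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Kummer covers and the embedded topology of line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A triangular arrangement consists of a triangle and lines through its vertices.
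We show that the way its lines split in a Kummer cover can be recovered from the abstract fundamental group of the complement.
It follows that this group determines the arrangement up to lattice isotopy and complex conjugation, and that its profinite completion determines the arrangement up to lattice isotopy and Galois conjugation.
As an application, we prove that the largest Zariski $k$-plet of arrangements of at most $n$ lines has $k=2^{\Theta(n)}$ members.
Exponential growth is attained by Galois conjugate arrangements with pairwise non-isomorphic fundamental groups, and also by arrangements over $\QQ$.
\end{abstract}

\section{Introduction}

This paper concerns the \textit{embedded topology} of a line arrangement $\mcA$ in the complex projective plane $\PP^2$, that is, the pair $(\PP^2,\mcA)$ up to homeomorphism.
The \textit{combinatorics} of $\mcA$ is its intersection lattice.
Arrangements $\mcA_1,\dots,\mcA_k$ form a \textit{Zariski $k$-plet} if they share their combinatorics and no two of them share their embedded topology.
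By Rybnikov's example \cite{rybnikov}, the combinatorics does not even determine the fundamental group of the complement.

Our aim is to measure how far the combinatorics is from determining the topology.
We consider two questions.
\begin{enumerate}
\item Which invariant gives a complete classification, at least for a class of arrangements containing many Zariski $k$-plets?
\item How large can a Zariski $k$-plet of arrangements of $n$ lines be?
\end{enumerate}

Earlier work has mostly concentrated on pairs and other small families.
Artal, Florens and Guerville-Ball\'e defined a linking invariant in \cite{afg}, and Guerville-Ball\'e used it to separate Galois conjugate arrangements in \cite{gb16}.
Galois conjugate pairs and triples with non-isomorphic groups were found in \cite{acgm,gb22}, and a real pair with non-isomorphic groups in \cite{agv}.
Suciu \cite{suciu} showed that the groups of the last pair, and those of Rybnikov's pair, have different profinite completions.
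On the other hand, there are Zariski pairs of arrangements with homotopy equivalent complements \cite{gb20}, so the group is not a complete invariant in general.
For irreducible curves, exponentially large Zariski $k$-plets were constructed by Degtyarev \cite{degtyarev}.

Our starting point is the study of splitting curves.
Shirane \cite{shirane17} distinguished curves made of a smooth curve and three tangent lines by examining how the preimages of the lines are connected in a cyclic cover, and he recorded such incidences systematically in \cite{shirane19}.
Kummer covers and roots of unity were used to produce Zariski $k$-plets in \cite{aco,acm}.
Splitting data are by construction invariants of the pair.
Our main observation is that, for \textit{triangular arrangements} (Definition~\ref{def:tri}), they are invariants of the abstract group.
Indeed, a Kummer cover of the complement is again the complement of a line arrangement, and its triple points can be read from the cup product.
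The idea of reading incidences from the cup product goes back to Falk \cite{falk}, and is also a step in \cite{rybnikov,acgm}.
We apply it to a subgroup of finite index and keep track of the covering group.

This answers question (i) for triangular arrangements: the fundamental group, the embedded topology, and the lattice isotopy class up to complex conjugation all carry the same information (Theorem~\ref{thm:discrete}).
The profinite completion, which governs all finite covers, loses exactly the action of $\Aut(\CC)$ (Theorem~\ref{thm:profinite}).
We then answer question (ii) for arbitrary line arrangements, up to the base of the exponential.
The largest size $Z(n)$ of a Zariski $k$-plet of arrangements of at most $n$ lines satisfies
\[ 1.32^{\,n}\le Z(n)\le 4^n \]
for large $n$ (Theorem~\ref{thm:growth}).
No presentation of a fundamental group and no machine computation is used.

\section{Triangular arrangements}

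In this section, we introduce triangular arrangements and state their classification.

For a line arrangement $\mcA$, put $M(\mcA):=\PP^2\setminus\mcA$ and $G(\mcA):=\pi_1(M(\mcA))$, and let $\hG(\mcA)$ be the profinite completion of $G(\mcA)$.
Two arrangements are \textit{lattice isotopic} if they are joined by a path of arrangements along which the intersection lattice is constant.
They then have the same embedded topology \cite{randell}.
For a field automorphism $\sigma\in\Aut(\CC)$, let $\sigma\mcA$ be the arrangement obtained by applying $\sigma$ to the equations of $\mcA$.
It has the same combinatorics as $\mcA$.
Moreover $\hG(\sigma\mcA)\cong\hG(\mcA)$, since these are the \'etale fundamental groups of isomorphic schemes.

Let $\Delta$ be the triangle $z_1z_2z_3=0$, and let $O_i$ be its vertex opposite to the side $z_i=0$.
Using $x_1=z_2/z_3$, $x_2=z_3/z_1$ and $x_3=z_1/z_2$, we identify $\PP^2\setminus\Delta$ with the torus
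\[ \TT:=\{(x_1,x_2,x_3)\in(\CC^\ast)^3\mid x_1x_2x_3=1\}. \]
For $s\in\CC^\ast$, the closure of $\{x_i=s\}$ is a line $L_{i,s}$ through $O_i$.

\begin{defin}[cf.\ \cite{mv}]\label{def:tri}
Let $S=(S_1,S_2,S_3)$ be a triple of finite subsets of $\CC^\ast$ with $|S_i|\ge2$. We call
\[ \mcA(S):=\Delta\cup\bigcup_{i=1}^3\bigcup_{s\in S_i}L_{i,s} \]
a \textit{triangular arrangement}.
\end{defin}

The vertex $O_i$ has multiplicity $|S_i|+2\ge4$.
The set of triple points of $\mcA(S)$ is $T(S):=\TT\cap(S_1\times S_2\times S_3)$, and all other singular points are double points.

\begin{defin}
Let $D(S)$ be the algebraic group of maps $c:S_1\sqcup S_2\sqcup S_3\to\CC^\ast$ such that
\[ c(s_1)c(s_2)c(s_3)=1\quad\text{for all }(s_1,s_2,s_3)\in T(S), \]
and let $D^0(S)$ be its identity component.
We call $\tau\in D(S)$ a \textit{realization} if it is injective on each $S_i$ and $\tau(s_1)\tau(s_2)\tau(s_3)\ne1$ for all other $(s_1,s_2,s_3)\in S_1\times S_2\times S_3$.
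We then write $\tau S:=(\tau(S_1),\tau(S_2),\tau(S_3))$.
\end{defin}

Each $\sigma\in\Aut(\CC)$ restricts to a realization, which we also denote by $\sigma$.
We have $\mcA(\sigma S)=\sigma\mcA(S)$.

\begin{rem}\label{rem:basic}
\begin{enumerate}
\item The realizations in a coset of $D^0(S)$ form a Zariski open subset of a translate of a torus, so they form a connected set.
Hence the corresponding arrangements $\mcA(\tau S)$ are lattice isotopic.
\item The maps which are constant on each $S_i$ form a subgroup $\TT\subset D^0(S)$. It acts on arrangements by translations of $\TT$.
\item A projective equivalence between triangular arrangements permutes the vertices.
Hence it is a permutation of $z_1,z_2,z_3$ followed by a translation.
A permutation sends each $x_i$ to some $x_j^{\pm1}$.
\end{enumerate}
\end{rem}

\begin{thm}\label{thm:discrete}
Let $\mcA=\mcA(S)$ be a triangular arrangement, and let $\mcB$ be a line arrangement.
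Assume that $\mcB$ is triangular, or that $|S_i|\ge3$ for all $i$.
Then the following conditions are equivalent:
\begin{enumerate}
\item $G(\mcA)\cong G(\mcB)$;
\item $\mcA$ and $\mcB$ have the same embedded topology;
\item $\mcB$ is lattice isotopic to $\mcA$ or to its complex conjugate;
\item $\mcB$ is projectively equivalent to $\mcA(\tau S)$ for a realization $\tau\in D^0(S)\cdot\sigma$, where $\sigma$ is the identity or the complex conjugation.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:profinite}
Under the assumption of Theorem~\ref{thm:discrete}, the following conditions are equivalent:
\begin{enumerate}
\item $\hG(\mcA)\cong\hG(\mcB)$;
\item $\mcB$ is lattice isotopic to $\sigma\mcA$ for some $\sigma\in\Aut(\CC)$;
\item $\mcB$ is projectively equivalent to $\mcA(\tau S)$ for some $\sigma\in\Aut(\CC)$ and some realization $\tau\in D^0(S)\cdot\sigma$.
\end{enumerate}
\end{thm}

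By Remark~\ref{rem:basic}~(ii), Theorem~\ref{thm:discrete} has the following special case.

\begin{cor}\label{cor:rigid}
Assume that $\dim D(S)=2$.
Then $G(\mcA(S'))\cong G(\mcA(S))$ if and only if $\mcA(S')$ is projectively equivalent to $\mcA(S)$ or to its complex conjugate.
\end{cor}

\section{Proofs}

We begin with three standard facts about an arbitrary line arrangement with complement $M$ and group $G$.
For $u\in\HH^1(M,\CC)$, let $u(L)$ be the value of $u$ on a meridian of a line $L$ of the arrangement.
The numbers $u(L)$ determine $u$, and they are subject only to $\sum_Lu(L)=0$.
For a point $P$, put $u(P):=\sum_{L\ni P}u(L)$.

First, each class $u$ is represented by a unique logarithmic $1$-form, and $u\cup v=0$ if and only if $u\wedge v=0$ as a $2$-form (Brieskorn's theorem, see \cite[\S5.4]{ot}).

Second, in the complement of the arrangement in a small ball around $P$, the product of the meridians of the lines through $P$ is central.
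Together with a meridian of $L\ni P$, it spans a $2$-torus, on which $u\cup v$ takes the value
\begin{equation}\label{eq:torus}
u(L)v(P)-v(L)u(P).
\end{equation}

Third, there is an exact sequence
\[ \HH_2(M,\ZZ)\to\textstyle\bigwedge^2\HH_1(M,\ZZ)\to[G,G]/[G,[G,G]]\to0, \]
in which the first map is dual to the cup product and the second is the commutator (see \cite{stallings}).
After tensoring with $\ZZ_\ell$ for a prime $\ell$, the second map depends only on $\hG$.
Also $\HH^1(M,\ZZ_\ell)=\Hom(\hG,\ZZ_\ell)$.
Fix an embedding $\QQ_\ell\subset\CC$.
Then an isomorphism $\Phi:\hG\to\hG'$ between the completed groups of two arrangements induces a linear isomorphism
\[ \Phi_\ell^\ast:\HH^1(M',\CC)\to\HH^1(M,\CC) \]
which preserves the kernel of the cup product $\bigwedge^2\HH^1\to\HH^2$.

Now let $M=M(\mcA(S))$, and put
\[ \omega_i:=\frac{d\log x_i}{2\pi\sqrt{-1}},\qquad e_{i,s}:=\frac{d\log(x_i-s)}{2\pi\sqrt{-1}}\quad(s\in S_i). \]
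Then $\omega_1+\omega_2+\omega_3=0$, and $\omega_1,\omega_2$ and the $e_{i,s}$ form a basis of $\HH^1(M,\ZZ)$.
Let $\Omega\subset\HH^1(M,\CC)$ be the span of the $\omega_i$.
Let $V_i$ be the span of $\omega_i$ and the $e_{i,s}$ with $s\in S_i$.
It consists of the classes $u$ with $u(L)=0$ for all $L\not\ni O_i$.
Note that
\begin{equation}\label{eq:relation}
\ker\bigl(V_1\oplus V_2\oplus V_3\to\HH^1(M,\CC)\bigr)=\CC\cdot(\omega_1,\omega_2,\omega_3).
\end{equation}
We call a subspace of $\HH^1$ \textit{isotropic} if the cup product vanishes on it.

\begin{lem}\label{lem:isotropic}
The maximal isotropic subspaces of $\HH^1(M,\CC)$ of dimension at least $3$ are $V_1$, $V_2$ and $V_3$.
\end{lem}

\begin{proof}
Each $V_i$ is isotropic of dimension $|S_i|+1\ge3$, and none contains another.
So it suffices to show that an isotropic subspace $V$ with $\dim V\ge3$ lies in some $V_i$.
For a line $L$, let $\lambda_L$ be the functional $u\mapsto u(L)$ on $V$. These functionals span $V^\ast$.

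Let $P$ be a point such that the $\lambda_L$ with $L\ni P$ span a space of dimension at least $2$.
We show that they span $V^\ast$, and that $P$ is a vertex.
Since \eqref{eq:torus} vanishes on $V$, we have $u(P)=0$ for all $u\in V$.
Let $w\in V$ satisfy $w(L)=0$ for all $L\ni P$, and take $u\in V$ with $u(L)\ne0$ for some $L\ni P$.
Near $P$, we have $w=df$ for a holomorphic function $f$.
On the blow-up of $P$, the form $u$ has no pole along the exceptional curve $E$, and $u|_E\ne0$.
Hence, near a general point of $E$, we have $u=dg$, where $g|_E$ is a local coordinate on $E$.
Since $df\wedge dg=0$, the function $f$ is locally a function of $g$.
As $f$ is constant on $E$, we get $w=0$.
Thus the $\lambda_L$ with $L\ni P$ span $V^\ast$.
Their sum is zero, so $P$ has multiplicity at least $4$ and is a vertex.

There are two lines with independent functionals.
By the above, they meet at a vertex $O_i$, and the functionals of the lines through $O_i$ span $V^\ast$ and have sum zero.
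Therefore those of the lines $L_{i,s}$ ($s\in S_i$) span a space of dimension at least $\dim V-1\ge2$.
If $\lambda_L\ne0$ for some $L\not\ni O_i$, then $\lambda_L$ is independent of the functional of some $L_{i,s}$.
This is impossible, because $L\cap L_{i,s}$ is not a vertex.
Hence $V\subset V_i$.
\end{proof}

Put $W_i:=V_i/\CC\omega_i$, which has the basis $e_{i,s}$ ($s\in S_i$).
We call a triple of non-zero vectors $\alpha_i\in W_i$ \textit{special} if
\begin{equation}\label{eq:special}
\alpha_1\cup\alpha_2+\alpha_2\cup\alpha_3+\alpha_3\cup\alpha_1
\end{equation}
lies in the subspace of $\HH^2(M,\CC)$ spanned by $\Omega\cup\HH^1(M,\CC)$.
This condition does not depend on the lifts of the $\alpha_i$ to $V_i$.
We write $\mu_h$ for the group of $h$th roots of unity.

\begin{lem}\label{lem:special}
\begin{enumerate}
\item If $(s_1,s_2,s_3)\in T(S)$, then $(e_{1,s_1},e_{2,s_2},e_{3,s_3})$ is special.
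\item Every special triple has the form $\alpha_i=a\sum_{s\in R_i}e_{i,s}$, where $a\in\CC^\ast$ and the $R_i\subset S_i$ are cosets of one group $\mu_h$ with $R_1R_2R_3=\mu_h$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $f_i$ be a linear form defining $L_{i,s_i}$.
The three lines are concurrent, so $d\log(f_1/f_3)\wedge d\log(f_2/f_3)=0$.
Up to a scalar and modulo $\Omega$, the two factors are $e_{1,s_1}-e_{3,s_3}$ and $e_{2,s_2}-e_{3,s_3}$.
Expanding the product gives the assertion.

(ii) Let $P=(s_1,s_2,s_3)$ be any point of $\TT$.
Let $a_i$ be the coefficient of $e_{i,s_i}$ in $\alpha_i$, with $a_i=0$ if $s_i\notin S_i$.
The classes in $\Omega$ vanish near $P$.
Hence, if $s_1\in S_1$, the class \eqref{eq:special} vanishes on the torus attached to $P$ and $L_{1,s_1}$.
By \eqref{eq:torus}, this gives $a_1(a_2-a_3)=0$, which also holds if $s_1\notin S_1$.
By symmetry, if two of $a_1,a_2,a_3$ are non-zero, then all three are equal.

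Let $R_i$ be the support of $\alpha_i$.
It follows that all non-zero coefficients of the $\alpha_i$ are equal, and that $R_iR_j\subset R_k^{-1}$ for $\{i,j,k\}=\{1,2,3\}$.
So the $R_i$ have the same cardinality $h$, and $sR_1=R_3^{-1}$ for every $s\in R_2$.
The group $H$ generated by the quotients of elements of $R_2$ therefore acts freely on $R_1$, whence $|H|\le h$.
Since $R_2$ lies in a coset of $H$, we get $H=\mu_h$, and each $R_i$ is a coset of $H$.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{prop:main}
Let $\Phi:\hG(\mcA(S))\to\hG(\mcA(S'))$ be an isomorphism.
After applying a permutation of the coordinates to $\mcA(S')$, there are $\sigma\in\Aut(\CC)$ and a realization $\tau\in D^0(S)\cdot\sigma$ with $\tau S=S'$.
If $\Phi$ is induced by an isomorphism of the discrete groups, then $\sigma$ can be taken to be the identity or the complex conjugation.
\end{prop}

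\begin{proof}
Objects attached to $S'$ carry a prime.
Fix a positive integer $N$ divisible by the order of $D(S)/D^0(S)$ and by all positive integers up to $\max_i\{|S_i|,|S_i'|\}$.
Consider the Kummer cover
\[ \kappa:\PP^2\to\PP^2,\qquad (z_1:z_2:z_3)\mapsto(z_1^N:z_2^N:z_3^N). \]
Its covering group is the $N$-torsion subgroup $\TT[N]$.
Let $\widetilde S_i$ be the set of all $N$th roots of the elements of $S_i$.
Then $\kappa^{-1}(M)$ is the complement $\widetilde M$ of the triangular arrangement $\mcA(\widetilde S)$.
Its group $G_N$ is the kernel of $(\omega_1,\omega_2):G\to(\ZZ/N\ZZ)^2$, and $\hG_N$ is the corresponding open subgroup of $\hG$.

\begin{claim}
We have $\Phi(\hG_N)=\hG'_N$.
\end{claim}

\begin{proof}
Let $\ell$ be any prime.
By Lemma~\ref{lem:isotropic}, $\Phi_\ell^\ast$ maps $V_1',V_2',V_3'$ onto $V_1,V_2,V_3$ in some order.
By \eqref{eq:relation}, it maps $\Omega'$ onto $\Omega$.
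Since $\omega_1,\omega_2$ are part of a basis of $\HH^1(M,\ZZ)$, it maps $\ZZ_\ell\omega_1'+\ZZ_\ell\omega_2'$ onto $\ZZ_\ell\omega_1+\ZZ_\ell\omega_2$.
This holds for all $\ell$, so $\Phi$ descends to an isomorphism between the quotients $\widehat\ZZ^2$ of $\hG$ and $\hG'$.
The subgroups $\hG_N$ and $\hG'_N$ are the preimages of $N\widehat\ZZ^2$.
\end{proof}

From now on, $V_i$, $W_i$ and $e_{i,s}$ refer to $\mcA(\widetilde S)$, and $\widetilde\omega_i$ denotes the class $\omega_i$ of $\mcA(\widetilde S)$.
Thus $\kappa^\ast\omega_i=N\widetilde\omega_i$.
Fix a prime $\ell$, and let
\[ \psi:\HH^1(\widetilde M',\CC)\to\HH^1(\widetilde M,\CC) \]
be the isomorphism induced by the restriction of $\Phi$ to $\hG_N$.
By Lemma~\ref{lem:isotropic}, after permuting the coordinates for $S'$, we may assume that $\psi(V_i')=V_i$ for all $i$.
By \eqref{eq:relation}, there is a scalar $\lambda$ with $\psi(\widetilde\omega_i')=\lambda\widetilde\omega_i$ for all $i$.
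So $\psi$ induces isomorphisms $W_i'\to W_i$, and these give a bijection between the special triples.

Let $\delta$ be the automorphism of $\TT[N]=\hG/\hG_N=\hG'/\hG'_N$ induced by $\Phi$.
The covering group acts on $\HH^1$ through conjugation in $\hG$.
Hence
\begin{equation}\label{eq:equiv}
\psi\circ\delta(\zeta)^\ast=\zeta^\ast\circ\psi\qquad\text{for }\zeta=(\zeta_1,\zeta_2,\zeta_3)\in\TT[N].
\end{equation}
Explicitly, $\zeta^\ast e_{i,s}=e_{i,s/\zeta_i}$.

\begin{claim}\label{claim:scalar}
There is $r\in(\ZZ/N\ZZ)^\times$ with $\delta(\zeta)=\zeta^r$ for all $\zeta$.
If $\Phi$ comes from an isomorphism of the discrete groups, then $r=\pm1$.
\end{claim}

\begin{proof}
The kernel of the action of $\TT[N]$ on $W_i$, and on $W_i'$, is $\{\zeta_i=1\}$.
By \eqref{eq:equiv}, $\delta$ preserves these three subgroups.
An automorphism of $(\ZZ/N\ZZ)^2$ preserving both axes and the antidiagonal is a scalar.

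In the discrete case, $\psi$ is an isomorphism of the integral cohomology groups, so $\lambda=\pm1$.
Then $\omega_i'\circ\Phi=\lambda\omega_i$ holds on $G_N$, and hence on $G$.
Thus $r=\lambda$.
\end{proof}

Let $S_i^\circ\subset S_i$ be the set of $i$th coordinates of the points of $T(S)$.
Since $T(\widetilde S)=\kappa^{-1}(T(S))$, the corresponding set $\widetilde S_i^\circ$ consists of all $N$th roots of the elements of $S_i^\circ$.

\begin{claim}\label{claim:bijection}
There are bijections $\widetilde\tau_i:\widetilde S_i^\circ\to\widetilde S_i'^{\,\circ}$ such that $\widetilde\tau_1\times\widetilde\tau_2\times\widetilde\tau_3$ maps $T(\widetilde S)$ onto $T(\widetilde S')$, and $\widetilde\tau_i(\xi s)=\xi^r\,\widetilde\tau_i(s)$ for all $\xi\in\mu_N$.
\end{claim}

\begin{proof}
Consider a special triple for $\mcA(\widetilde S)$, with $R_i$ and $h$ as in Lemma~\ref{lem:special}.
Its stabilizer in $\TT[N]$ is $\TT[\gcd(h,N)]$.
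If this is trivial, then the $N$th power map is injective on $R_1$, so $h\le|S_1|$.
Then $h$ divides $N$, and hence $h=1$.
Therefore the special triples with trivial stabilizer are exactly the non-zero multiples of the triples $(e_{1,s_1},e_{2,s_2},e_{3,s_3})$ with $(s_1,s_2,s_3)\in T(\widetilde S)$.
The same holds for $\widetilde S'$.

By \eqref{eq:equiv}, $\psi$ preserves triviality of the stabilizer.
So it gives a bijection $(s_1,s_2,s_3)\mapsto(s_1',s_2',s_3')$ from $T(\widetilde S)$ to $T(\widetilde S')$, characterized by
\[ \psi(\CC e'_{i,s_i'})=\CC e_{i,s_i}\quad\text{in }W_i\qquad(i=1,2,3). \]
This shows that $s_i$ and $s_i'$ determine each other.
We put $\widetilde\tau_i(s_i):=s_i'$.
The last assertion follows from \eqref{eq:equiv} and Claim~\ref{claim:scalar}.
\end{proof}

Choose $\sigma\in\Aut(\CC)$ acting on $\mu_N$ by $\xi\mapsto\xi^r$.
If $r=\pm1$, we choose the identity or the complex conjugation.
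For $s\in S_i^\circ$, take an $N$th root $\tilde s$ of $s$, and put
\[ c(s):=\widetilde\tau_i(\tilde s)/\sigma(\tilde s),\qquad \tau(s):=\widetilde\tau_i(\tilde s)^N=c(s)^N\sigma(s). \]
By Claim~\ref{claim:bijection}, these values do not depend on $\tilde s$, and $\tau$ gives bijections $S_i^\circ\to S_i'^{\,\circ}$ carrying $T(S)$ onto $T(S')$.
Since $\dim W_i=\dim W_i'$, we have $|S_i|=|S_i'|$.
Extend $\tau$ arbitrarily to bijections $S_i\to S_i'$, and extend $c$ so that $\tau=c^N\sigma$ still holds.
Then $\tau$ is a realization with $\tau S=S'$.

Let $(s_1,s_2,s_3)\in T(S)$, and choose roots with $\tilde s_1\tilde s_2\tilde s_3=1$.
The product of the $\sigma(\tilde s_i)$ is $1$, and so is that of the $\widetilde\tau_i(\tilde s_i)$ by Claim~\ref{claim:bijection}.
Hence $c\in D(S)$.
By the choice of $N$, we have $c^N\in D^0(S)$, that is, $\tau\in D^0(S)\cdot\sigma$.
\end{proof}

It remains to recognize triangular arrangements among all line arrangements.

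\begin{lem}\label{lem:recognize}
Assume that $|S_i|\ge3$ for all $i$.
Every line arrangement $\mcB$ with $\hG(\mcB)\cong\hG(\mcA(S))$ is projectively equivalent to a triangular arrangement.
\end{lem}

\begin{proof}
We use the following known result.
A maximal isotropic subspace of $\HH^1(M(\mcB),\CC)$ of dimension $k-1\ge2$ comes from a pencil of curves with irreducible general member, $k$ of whose members are supported on $\mcB$ \cite{ly,fy}.
Moreover $k\le4$ unless it is a pencil of lines \cite{yuzvinsky}.
So, if $k\ge5$, the subspace consists of the classes supported on the lines through a point of multiplicity $k$.

By Lemma~\ref{lem:isotropic}, the spaces $V_i$ of $\mcA(S)$ correspond to three such subspaces $U_i$, attached to distinct points $P_i$ of multiplicities $|S_i|+2$.
The $U_i$ span $\HH^1(M(\mcB),\CC)$, so every line of $\mcB$ contains some $P_i$.
By \eqref{eq:relation}, there are non-zero $u_i\in U_i$ with $u_1+u_2+u_3=0$.
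The support of $u_i$ contains at least two lines through $P_i$, and each of them must contain another $P_j$.
Hence $P_1,P_2,P_3$ are the vertices of a triangle whose sides belong to $\mcB$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:discrete} and \ref{thm:profinite}]
In both theorems, the first condition implies the last one by Lemma~\ref{lem:recognize} and Proposition~\ref{prop:main}.
The last condition implies that $\mcB$ is lattice isotopic to $\sigma\mcA$, by Remark~\ref{rem:basic}~(i) and the connectedness of $\mathrm{PGL}_3(\CC)$.
The remaining implications hold because lattice isotopy and complex conjugation preserve the embedded topology, and $\hG(\sigma\mcA)\cong\hG(\mcA)$.
\end{proof}

\section{Zariski $k$-plets of $n$ lines}

In this section, we determine the order of growth of $\log Z(n)$.
We first construct Galois conjugate arrangements.
The point is that a root of unity of exponentially large order can be forced by linearly many triple points.
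Let $\theta=1.3247\ldots$ be the real root of $x^5=x^4+1$.

\begin{prop}\label{prop:galois}
For $n\ge11$, there are at least $\theta^{\,n-10}/n^3$ Galois conjugate arrangements of at most $n$ lines whose fundamental groups are pairwise non-isomorphic.
\end{prop}

\begin{proof}
Define integers $v_j$ by
\[ (v_0,\dots,v_4)=(0,0,0,1,-1),\qquad v_j+v_{j-1}+v_{j-5}=0\quad(j\ge5). \]
The numbers $w_j:=(-1)^{j+1}v_j$ satisfy $w_3=\dots=w_7=1$ and $w_j=w_{j-1}+w_{j-5}$.
Hence $\theta^{j-7}\le w_j\le2^{j-3}$ for $j\ge3$.
Put $m:=n-3\ge8$ and $q:=w_m\ge2$.
For a primitive $q$th root of unity $\zeta$, define $S^\zeta$ by
\[ S_i^\zeta:=\{\zeta^{v_j}\mid 0\le j\le m,\ j\equiv i\bmod3\}. \]
Each $S_i^\zeta$ contains $1$ and one of $\zeta^{\pm1}$.
Since $\zeta^{v_m}=1$, the index $j=m$ gives no new element.
So $\mcA(S^\zeta)$ is a triangular arrangement of at most $m+3=n$ lines.
These arrangements are Galois conjugate.

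We show that $\dim D(S^\zeta)=2$.
Let $c\in D(S^\zeta)$, and let $c_j$ be its value at the element of index $j$.
The index sets $\{0,1,2\}$, $\{2,3,4\}$ and $\{j-5,j-1,j\}$ for $5\le j\le m$ each meet every class modulo $3$, and the corresponding $v$'s have sum zero.
So they define triple points.
After a translation, we may assume that $c_0=c_1=1$.
Then $c_2=1$, $c_4=c_3^{-1}$, and $c_j=c_3^{v_j}$ for all $j\le m$ by induction.
The element of index $m$ equals one of those of index $0,1,2$, so $c_3^{\,q}=1$.
Thus $D(S^\zeta)/\TT$ is finite.

Let $Q_\zeta$ be the set of quotients $s/s'$ with $s,s'$ in the same $S_i^\zeta$.
It contains $\zeta$ and has at most $m^2$ elements.
It consists of roots of unity and is closed under inversion, so it is unchanged by complex conjugation.
By Remark~\ref{rem:basic}~(iii), it is also unchanged by projective equivalences.
By Corollary~\ref{cor:rigid}, $G(\mcA(S^{\zeta'}))\cong G(\mcA(S^\zeta))$ therefore implies $\zeta'\in Q_{\zeta'}=Q_\zeta$.
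So there are at least $\varphi(q)/m^2$ isomorphism classes of groups, where $\varphi$ is Euler's function.
Finally,
\[ \varphi(q)\ge\frac{q}{1+\log_2q}\ge\frac{\theta^{\,m-7}}{m}. \qedhere \]
\end{proof}

All groups in Proposition~\ref{prop:galois} have the same finite quotients.
Our second family has the opposite behaviour.

\begin{prop}\label{prop:rational}
For $k\ge2$, there are at least $2^{k-2}$ arrangements of $11k+5$ lines over $\QQ$ with the same combinatorics whose groups have pairwise non-isomorphic profinite completions.
\end{prop}

\begin{proof}
Take distinct primes $t$, $p_1,\dots,p_k$, $q_1,\dots,q_k$, $r_0,\dots,r_k$.
For $\epsilon\in\{\pm1\}^k$, put $t_j:=\epsilon_jt$, and define $S^\epsilon$ by
\begin{align*}
S_1^\epsilon&:=\{p_j,\ p_jt_j,\ p_jt^2\mid1\le j\le k\},\\
S_2^\epsilon&:=\{q_j,\ q_jt_j^{-1}\mid1\le j\le k\}\cup\{r_j,\ r_jt^{-2}\mid0\le j\le k\},\\
S_3^\epsilon&:=\{(p_jq_j)^{-1},\ (p_jq_jt_j)^{-1},\ (p_jr_{j-1})^{-1},\ (p_jr_j)^{-1}\mid1\le j\le k\}.
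\end{align*}
These sets have $3k$, $4k+2$ and $4k$ elements.
By unique factorization, the first two coordinates of the triple points are exactly
\begin{gather*}
(p_j,q_j),\quad(p_jt_j,q_jt_j^{-1}),\quad(p_jt_j,q_j),\quad(p_jt^2,q_jt_j^{-1}),\\
(p_j,r_l),\quad(p_jt^2,r_lt^{-2})\qquad(l=j-1,j),
\end{gather*}
for $1\le j\le k$.
Hence the combinatorics of $\mcA(S^\epsilon)$ does not depend on $\epsilon$.

For $c\in D(S^\epsilon)$, put $\rho_j(c):=c(p_jt_j)/c(p_j)$.
The triple points in the first row give $c(p_jt^2)/c(p_j)=\rho_j(c)^2$.
Those in the second row show that this number equals $c(r_l)/c(r_lt^{-2})$ for $l=j-1,j$.
So $\rho_j/\rho_{j+1}$ takes values in $\{\pm1\}$, and it is constant on the cosets of $D^0(S^\epsilon)$.

Suppose that $\hG(\mcA(S^\epsilon))\cong\hG(\mcA(S^{\epsilon'}))$.
Every $\sigma\in\Aut(\CC)$ fixes $S^\epsilon$ pointwise, and the three vertices have different multiplicities.
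By Theorem~\ref{thm:profinite} and Remark~\ref{rem:basic}, there is a realization $\tau$ with $\tau S^\epsilon=S^{\epsilon'}$ in the same coset as the inclusion map.
In particular,
\[ \rho_j(\tau)/\rho_{j+1}(\tau)=\epsilon_j\epsilon_{j+1}\qquad(1\le j<k). \]

Join two elements of $S_1^\epsilon$ if they occur in triple points with the same second coordinate.
We obtain a ladder with the two rails $(p_j)_j$ and $(p_jt^2)_j$, whose $j$th rung is subdivided by $p_jt_j$.
The midpoints $p_jt_j$ occur in two triple points each, and the other vertices in three.
Hence $\tau$ maps rails to rails, and it preserves or reverses the order of the rungs.
If it maps the $j$th rung to the $j^\ast$th, then $\rho_j(\tau)=(\epsilon'_{j^\ast}t)^{\pm1}$, with the exponent independent of $j$.
So the sequences $(\epsilon_j\epsilon_{j+1})_j$ and $(\epsilon'_j\epsilon'_{j+1})_j$ agree up to reversal.
There are at least $2^{k-2}$ such sequences up to reversal.
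\end{proof}

\begin{thm}\label{thm:growth}
For $n\ge11$, we have
\[ \theta^{\,n-10}/n^3\le Z(n)\le4^n. \]
The same bounds hold for the largest number of non-isomorphic fundamental groups among arrangements of at most $n$ lines with a common combinatorics.
In particular, the least number of lines needed for a Zariski $k$-plet is $\Theta(\log k)$.
\end{thm}

\begin{proof}
The lower bounds follow from Proposition~\ref{prop:galois}.
For the upper bounds, fix an intersection lattice on $n'\le n$ numbered lines.
After a projective transformation, any arrangement with this lattice consists of lines $z_1=a_jz_2+b_jz_3$.
Three such lines are concurrent if and only if a polynomial of degree $2$ in the $a_j,b_j$ vanishes.
So these arrangements form a Zariski open subset $U$ of a variety $X\subset\CC^{2n'}$ defined by quadrics.

By B\'ezout's inequality, a subvariety of $\CC^m$ defined by any number of polynomials of degree at most $d$ has at most $d^m$ irreducible components \cite[Proposition~2.3]{hs}.
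Each irreducible component of $X$ meets $U$ in a connected or empty set.
Hence there are at most $4^{n'}$ lattice isotopy classes with the given lattice.
This bounds the number of embedded topologies, and so the number of groups.
\end{proof}

\begin{rem}
We do not know the optimal base in Theorem~\ref{thm:growth}.
Our results also do not decide whether the combinatorics determines the first characteristic varieties of a line arrangement.
These varieties are Galois invariant \cite{suciu}, so they agree for all arrangements in Proposition~\ref{prop:galois}.
\end{rem}

\end{document}
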